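# Exponentially flat Chern bands in optical flux lattices of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct optical flux lattices whose lowest band is topological and extremely narrow without making the adiabatic approximation. With five internal states and a fixed, finite set of Fourier components, the band has unit Chern number and its width decreases exponentially with the square root of the lattice depth $V_0$. Its gap stays above $0.6$ times the cyclotron energy, and its quantum geometry becomes ideal. With three internal states, we obtain a width below any prescribed power of $1/V_0$, again with a gap that stays open. For comparison, we show that the finely tuned two-state dark lattice has a width of at least order $V_0^{-1/2}$. The construction factorizes the atomic Hamiltonian so that the Chern band has the same dispersion as a tightly bound band of a partner lattice. All results are derived analytically.

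## 1. Introduction

Laser fields that couple the internal states of an atom can make it move as a charged particle does in a magnetic field [1]. In optical flux lattices the coupling is periodic and the flux grows with the area of the cloud [2, 3]. Juzeliūnas and Spielman [4] expressed this flux through the singularities of the vector potential, designed a square lattice, and located the parameters for which its lowest band has a non-zero Chern number. Fractional quantum Hall physics also requires this band to be much narrower than the gap above it. The proposals for achieving this fall into two groups.

The first group enlarges the set of couplings. One can add internal states, which makes the magnetic field more uniform [5, 6]. One can also add harmonics of a scalar potential, each of which cancels another Fourier component of the dispersion [7]. Every further gain then needs new states or new harmonics.

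The second group uses dark states [7–10]. For suitable Rabi frequencies the adiabatic Hamiltonian has the Aharonov–Casher (AC) form [11, 12], so its lowest band is exactly flat [7, 10]. The Rabi frequencies must vanish at isolated points, however, and the band broadens at any finite intensity. Burba, Borodinas and Juzeliūnas [10] found numerically that a small departure from fine tuning offsets much of this broadening.

An ordinary deep lattice behaves differently. Its bandwidth is set by tunneling and falls exponentially with $\sqrt{V_0}$, but a band built on one isolated well per cell is topologically trivial [13].

Here we show that a Chern band can have this exponentially small width while keeping a gap of the order of the cyclotron energy. The number of states, the harmonics and the flux density all stay fixed as $V_0$ increases. We are not aware of an earlier flux lattice with this property.

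We use the Dirac operator of Jackiw and Rossi [14] and the localized ground states of Witten's supersymmetric quantum mechanics [15]. That superpartner bands can have different Chern numbers was shown for periodic gauge fields in Ref. [16]. The new ingredient is a coupling for which one partner is a flux lattice, while the other contains a well that is exactly decoupled from the dark state.

## 2. Hamiltonian and its partner

Consider an atom of mass $m$ in a square lattice. We choose units in which the period is $2\pi$ and $\hbar^2/2m=1$. One flux quantum per cell then corresponds to the cyclotron energy $\hbar\omega_c=1/\pi$.

We divide the internal states into an upper and a lower group and write $\psi=(u,v)$. Let $M(\mathbf r)$ be a rectangular matrix of trigonometric polynomials mapping the lower group to the upper one. With $\partial_\pm=\partial_x\pm i\partial_y$, define

$$
D=\begin{pmatrix}\partial_+&M\\ M^\dagger&\partial_-\end{pmatrix},\qquad
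D^\dagger=\begin{pmatrix}-\partial_-&M\\ M^\dagger&-\partial_+\end{pmatrix}.\tag{1}
$$

The first-order derivatives cancel in the product, giving

$$
H=D^\dagger D=-\nabla^2+V,\qquad
V=\begin{pmatrix}MM^\dagger&-\partial_-M\\ -(\partial_-M)^\dagger&M^\dagger M\end{pmatrix}.\tag{2}
$$

Thus $H$ contains only the usual kinetic energy and a static, state-dependent potential. We call $V_0=\max_{\mathbf r}\|V(\mathbf r)\|$ the depth. The partner $DD^\dagger$ has the same form, with $-\partial_-M$ replaced by $\partial_+M$. For Bloch functions, with norms taken over one cell,

$$
\begin{aligned}
\|D\psi\|^2&=\|\nabla\psi\|^2+\|M^\dagger u\|^2+\|Mv\|^2-2\,\mathrm{Re}\langle u,(\partial_-M)v\rangle,\\
\|D^\dagger\psi\|^2&=\|\nabla\psi\|^2+\|M^\dagger u\|^2+\|Mv\|^2+2\,\mathrm{Re}\langle u,(\partial_+M)v\rangle .
\end{aligned}\tag{3}
$$

At quasimomentum $\mathbf k$, the periodic part of a Bloch function is acted on by

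$$D_{\mathbf k}=D+i\,\mathrm{diag}(k_+,k_-),\qquad k_\pm=k_x\pm ik_y .$$

This is a bounded perturbation of the normal operator $\mathrm{diag}(\partial_+,\partial_-)$, which has compact resolvent, so its Fredholm index is zero. Consequently $H_{\mathbf k}=D_{\mathbf k}^\dagger D_{\mathbf k}$ and $D_{\mathbf k}D_{\mathbf k}^\dagger$ have the same eigenvalues

$$0\le E_0(\mathbf k)\le E_1(\mathbf k)\le\cdots,$$

with the same multiplicities, including at zero energy. We shall obtain the energies from the partner and the topology from $H$.

No band of $H$ can be exactly flat, by the argument of Thomas [17]. For $k_x=\tfrac12+i\tau$ with $\tau>0$, every kinetic energy $(\mathbf G+\mathbf k)^2$ has an imaginary part of modulus at least $\tau$. Hence $H_{\mathbf k}-E$ is invertible for $\tau>V_0+|E|$. A flat band at energy $E$ would, by analytic Fredholm theory, make it singular for every complex $k_x$. The question is therefore how fast the width can decrease with $V_0$.

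## 3. Gauge potentials of a dark state

### 3.1 Magnetic flux

Let $b=(b_1,b_2)^T$ be a periodic trigonometric polynomial that vanishes only at the lattice points, with

$$
b=(x-iy,\;0)^T+O(r^2)\quad\text{near }\mathbf r=0.\tag{4}
$$

The dark vector $d=(-b_2^*,b_1^*)^T$ is orthogonal to $b$. Let $P=dd^\dagger/|d|^2$ and $Q=1-P$. Near the origin $b_2/b_1$ is $O(r)$ and has a bounded gradient, so $P$ is Lipschitz continuous everywhere. By a *dark state* we mean a periodic function $u=Pu$ with square-integrable gradient.

The vector $d$ has one zero per cell, around which it winds once, like $x+iy$. The range of $P$ is therefore a line bundle of degree one. In the language of Ref. [4], the gauge $d/|d|$ has one Aharonov–Bohm singularity, which compensates one quantum of continuous flux.

We need the following form of the AC result [11, 12].

**Lemma 1.** *For each $\mathbf k$, the equation $P(\partial_++ik_+)u=0$ has a one-dimensional space of dark solutions. These form a band with Chern number of modulus one, the AC band. There is a constant $\Delta_b>0$ such that, for all $\mathbf k$ and all dark states,*

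$$
\|P(\partial_-+ik_-)u\|^2\ge\Delta_b\|u\|^2.\tag{5}
$$

*Proof.* In a local Lipschitz unit frame $n$,

$$P\partial_+(fn)=(\partial_+f+Af)\,n,\qquad A=n^\dagger\partial_+n,$$

and $A$ is bounded. The equation $\partial_+\lambda=-A$ has a continuous local solution. The frames $e^\lambda n$ have holomorphic transition functions, so they define a holomorphic line bundle of degree one on the torus.

Every such bundle is that of a uniform field with one flux quantum, up to a shift of $\mathbf k$. The solutions are thus the Bloch functions of the lowest Landau level, multiplied by a continuous, nowhere vanishing factor independent of $\mathbf k$. Such a factor does not change the Chern number. By the Riemann–Roch theorem, the adjoint equation $P(\partial_-+ik_-)u=0$ has no non-zero solution.

Suppose that (5) failed along a normalized sequence. Since $Q\partial_-u=Q(\partial_-P)u$ is bounded and $\|\partial_-u\|=\|\nabla u\|$, the sequence would be bounded in the Sobolev space $H^1$. A subsequence would converge to a non-zero solution of the adjoint equation, which is impossible. ∎

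### 3.2 An explicit gap

Our main example is the square dark lattice of Nascimbene and Dalibard [8]. Up to a shift, a reflection and phases, it has

$$
b=e^{i(x+y)/2}\,b_0,\qquad
b_0=2\begin{pmatrix}\sin\frac x2\cos\frac y2-i\cos\frac x2\sin\frac y2\\[2pt] \sqrt2\,\sin\frac x2\sin\frac y2\end{pmatrix}.\tag{6}
$$

This satisfies (4). The dark vector $d_0$ associated with $b_0$ obeys

$$
|d_0|^2=2\rho,\qquad \rho=2-\cos x-\cos y,\qquad \partial_+d_0=-\frac{i}{\sqrt2}\,b_0 .\tag{7}
$$

The last relation is an instance of the condition derived in Ref. [10].

To bound $\Delta_b$, absorb $e^{i\mathbf k\cdot\mathbf r}$ into the dark state $u$ and put $f=d_0^\dagger u$. Equation (7) gives $\partial_-f=d_0^\dagger\partial_-u$, so

$$
\|u\|^2=\int\frac{|f|^2}{2\rho},\qquad \|P\partial_-u\|^2=\int\frac{|\partial_-f|^2}{2\rho}.
$$

We may assume that $u$ vanishes near the origin, because such functions are dense in $H^1$ in two dimensions.

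Now compare $\rho$ with the density of a lowest-Landau-level Bloch function,

$$
\rho_0=\sum_{j,l\in\mathbb Z}(-1)^{j+l+jl}\epsilon^{\,j^2+l^2}\cos jx\,\cos ly,\qquad \epsilon=e^{-\pi/2}.
$$

By Poisson summation, $\rho_0$ is proportional to $e^{-y^2/2\pi}\,|\vartheta_1(\tfrac{x+iy}2\,|\,i)|^2$. It vanishes only at the lattice points, and elsewhere $-\nabla^2\ln\rho_0=1/\pi$. The operator $L=\partial_-+\tfrac12\partial_-\ln\rho_0$ therefore satisfies $L^\dagger L-LL^\dagger=1/\pi$. Applying this to $f/\sqrt{\rho_0}$ yields

$$
\int\frac{|\partial_-f|^2}{\rho_0}\ge\frac1\pi\int\frac{|f|^2}{\rho_0}.
$$

Subtracting $\rho_0(0)=0$ from the Fourier series gives

$$\rho_0=2\epsilon\rho+4\epsilon^2(1-\cos x\cos y)+R,$$

where $R$ collects the terms with $j^2+l^2\ge4$. The inequality

$$0\le1-\cos jx\cos ly\le j^2(1-\cos x)+l^2(1-\cos y)$$

shows that $0\le 1-\cos x\cos y\le\rho$ and that

$$
|R|\le\frac\rho2\sum_{j^2+l^2\ge4}(j^2+l^2)\,\epsilon^{\,j^2+l^2}\le0.023\,\rho .
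$$

Since $2\epsilon=0.4157\ldots$ and $4\epsilon^2=0.1728\ldots$, we have $0.392\,\rho\le\rho_0\le0.612\,\rho$. For the lattice (6) we can therefore take

$$
\Delta_b=\frac{0.392}{0.612\,\pi}>0.64\,\hbar\omega_c .\tag{8}
$$

### 3.3 Broadening of the two-state lattice

To provide a benchmark, consider $H_2=-\nabla^2+\Omega^2bb^\dagger$ with $b$ given by (6). By (7), its energy on dark states is $\tfrac12\|u\|^2+\|P\partial_+u\|^2$. As $\Omega\to\infty$, the eigenvalues of $H_2$ increase to those of this restricted form. The lowest limit is $\tfrac12$, and the next is at least $\tfrac12+\Delta_b$.

The function $d_0$ is an exact eigenstate with energy $\tfrac12$ and $\mathbf k=(\tfrac12,\tfrac12)$ [8]. For large $\Omega$ it is thus the ground state at that quasimomentum.

At any other $\mathbf k$, the AC state is $u=Fd_0$, where $F$ is meromorphic with a simple pole at each lattice point. Away from these points,

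$$(H_2-\tfrac12)u=\frac{i}{\sqrt2}(\partial_-F)\,b_0,$$

whose modulus is of order $1/r$ near the origin. Choose $\chi$ of amplitude one, opposite to this vector and supported smoothly in an annulus $r\sim\Omega^{-1/2}$. The quadratic form of $H_2-\tfrac12$ on $u+t\chi$ is then at most $-c\,t\,\Omega^{-1/2}+Ct^2$, with $c,C>0$. Optimizing over $t$ gives an energy below $\tfrac12-c'/\Omega$.

The finely tuned two-state band therefore has a width of at least $c'/\Omega$, which is of order $V_0^{-1/2}$.

## 4. Square optical flux lattices

### 4.1 Three internal states

Take two upper states and one lower state, with

$$
M=\Omega b,\qquad b=\begin{pmatrix}\sin x-i\sin y\\ \rho^{\,n}\end{pmatrix},\qquad n\ge2 .\tag{9}
$$

This $b$ satisfies (4). The partner lattice has a Jackiw–Rossi state bound to each zero of $b$. That state leaks into the dark channel through $b_2$, which we have made small near the zero.

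### 4.2 Five internal states

To remove the leakage, we add one state to each group. For $0<\eta\le1$, define

$$
w=\eta x-\tfrac32\cos y+\tfrac12(\cos x-\eta\sin x)(1+\cos y),\qquad a=-\partial_-w .\tag{10}
$$

Only the periodic function $a$ enters the Hamiltonian.

The derivative $\partial_yw$ equals $\sin y$ times a positive function. On the line $y=\pi$ we have $\partial_xw=\eta$, while on $y=0$ we have $\partial_xw=\eta(1-\cos x)-\sin x$. Thus $w$ has exactly two critical points per cell:

- a saddle at the origin, where $a\simeq x+iy$;
- a minimum at $\mathbf r_*=(x_*,0)$ with $x_*=2\arctan(1/\eta)$, where $a\simeq-(x-x_*)+2iy$.

The barrier between them is

$$
S=w(0)-w(\mathbf r_*)=2-2\eta\arctan(1/\eta)>0 .\tag{11}
$$

In the three upper states we introduce the rotating frame

$$\mathbf e_1=(\cos x,\sin x,0)^T,\qquad \mathbf e_2=(-\sin x,\cos x,0)^T,\qquad \mathbf e_3=(0,0,1)^T .$$

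With $b$ given by (6), the two columns of the coupling matrix are

$$
M=\big(\ \Omega a\,\mathbf e_1+\mathbf e_2\ ,\quad \Omega b_1\mathbf e_2+\Omega b_2\mathbf e_3\ \big).\tag{12}
$$

Write the upper components as $\alpha\mathbf e_1+u_1\mathbf e_2+u_2\mathbf e_3$ and the lower ones as $(\beta,v)$. Since $\partial_\pm\mathbf e_1=\mathbf e_2$ and $\partial_\pm\mathbf e_2=-\mathbf e_1$, Eq. (1) becomes

$$
D=(D_a\oplus D_b)+K .\tag{13}
$$

Here $D_a$ acts on $(\alpha,\beta)$ and $D_b$ acts on $(u_1,u_2,v)$. They have the form (1), with $M$ replaced by $\Omega a$ and $\Omega b$ respectively. The matrix $K$ is constant:

$$
\begin{aligned}
K(\alpha,\beta,u_1,u_2,v)&=(-u_1,\ u_1,\ \alpha+\beta,\ 0,\ 0),\\
K^\dagger(\alpha,\beta,u_1,u_2,v)&=(u_1,\ u_1,\ \beta-\alpha,\ 0,\ 0).
\end{aligned}\tag{14}
$$

The coupling $K$ does two things. It pairs the Jackiw–Rossi state at the origin with a state bound to the saddle of $w$, which lifts both away from zero energy. It also leaves the well at $\mathbf r_*$ uncoupled, because $K^\dagger$ annihilates any state with $\alpha=\beta$ and $u=0$.

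### 4.3 Light shifts and main result

Each block of (2) is a familiar kind of optical coupling. The block $MM^\dagger$ is a sum of blue-detuned light shifts, one for each column of $M$, and $M^\dagger M$ is a similar sum over the rows. The off-diagonal block is a Raman coupling, weaker by a factor of order $1/\Omega$.

In both lattices $V_0$ is of order $\Omega^2$, and the set of Fourier components does not depend on $\Omega$. It is contained in $|G_x|,|G_y|\le2n$ for (9), and in $|G_x|\le4$, $|G_y|\le2$ for (12). If the transitions are spectrally resolved, each component can be supplied by a pair of beams.

**Theorem.** *For all sufficiently large $\Omega$, the following hold at every $\mathbf k$, with constants independent of $\Omega$ and $\mathbf k$.*

*(a) For the five-state lattice (12),*

$$
0\le E_0(\mathbf k)\le C\,\Omega^3e^{-2S\Omega},\qquad E_1(\mathbf k)\ge0.6\,\hbar\omega_c .
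$$

*(b) For the three-state lattice (9),*

$$
0\le E_0(\mathbf k)\le C_n\,\Omega^{2-2n},\qquad E_1(\mathbf k)\ge\Delta_b/2>0 .
$$

*(c) In both lattices the lowest band has Chern number of modulus one. As $\Omega\to\infty$, its projector converges to that of the AC band, and its quantum metric $g$ and Berry curvature $\mathcal F$ satisfy $\mathrm{tr}\,g-|\mathcal F|\to0$. Both limits are uniform in $\mathbf k$.*

In terms of the depth, the widths are $O(e^{-c\sqrt{V_0}})$ and $O(V_0^{1-n})$. The condition $\mathrm{tr}\,g=|\mathcal F|$ defines an ideal band [18]. We prove the theorem in the next section.

## 5. Band structure and Chern numbers

### 5.1 Bandwidth

A trial function that vanishes on the boundary of a cell extends to a Bloch function for every $\mathbf k$. Its energy $\|D^\dagger\varphi\|^2/\|\varphi\|^2$ in the partner lattice therefore bounds the whole band $E_0(\mathbf k)$ from above.

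For five states, use the cell $[0,2\pi]\times[-\pi,\pi]$. On its boundary $w\ge w(0)$, because

$$w(0,y)=\tfrac12-\cos y,\qquad w(2\pi,y)=w(0,y)+2\pi\eta,\qquad w(x,\pm\pi)=\eta x+\tfrac32 .$$

Hence

$$
s=\max\big\{e^{-\Omega[w-w(\mathbf r_*)]}-e^{-\Omega S},\,0\big\}
$$

vanishes there. Take $\varphi$ with $\alpha=\beta=s$ and $u=v=0$. Then $K^\dagger\varphi=0$, and the two non-zero components of $D^\dagger\varphi$ are $-(\partial_\mp s+\Omega s\,\partial_\mp w)$.

Wherever $s>0$, we have $\nabla s+\Omega s\nabla w=-\Omega e^{-\Omega S}\nabla w$. The minimum of $w$ is non-degenerate, so $\|s\|^2\ge c/\Omega$. It follows that

$$
E_0(\mathbf k)\le\frac{\Omega^2e^{-2\Omega S}\,\|\nabla w\|^2}{\|s\|^2}\le C\,\Omega^3e^{-2S\Omega}.\tag{15}
$$

For three states, note that $b_1=\partial_-\rho$ and that $\rho\ge2$ on the boundary of $[-\pi,\pi]^2$. Take

$$(u_1,u_2,v)=(s,0,-s),\qquad s=\max\{e^{-\Omega\rho}-e^{-2\Omega},\,0\}.$$

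The first and third components of $D^\dagger\varphi$ are $O(\Omega e^{-2\Omega})$, as before. The second is $-\Omega\rho^ns$. Since $\rho$ is comparable to $r^2$ in the cell, $\|\rho^ns\|^2\le C\Omega^{-2n}\|s\|^2$. This gives $E_0(\mathbf k)\le C_n\Omega^{2-2n}$.

### 5.2 States of bounded energy

To bound the gap we must identify all states whose energy stays finite as $\Omega\to\infty$.

First consider (1) on the whole plane with the scalar coupling $M=\lambda_1x+i\lambda_2y$, where $\lambda_1,\lambda_2$ are real and non-zero. The first three terms in (3) describe a harmonic oscillator with ground energy $|\lambda_1|+|\lambda_2|$. The last term is $-2(\lambda_1+\lambda_2)\mathrm{Re}\langle u,v\rangle$ for $D$, and $2(\lambda_1-\lambda_2)\mathrm{Re}\langle u,v\rangle$ for $D^\dagger$. A zero mode must saturate both the oscillator bound and $2|\mathrm{Re}\langle u,v\rangle|\le\|\psi\|^2$. Therefore:

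- if $\lambda_1\lambda_2>0$, only $D$ has a zero mode, with $u=\mathrm{sgn}(\lambda_1)\,v$;
- if $\lambda_1\lambda_2<0$, only $D^\dagger$ has a zero mode, with $u=-\mathrm{sgn}(\lambda_1)\,v$.

In each case the mode is unique and has the Gaussian profile of the oscillator ground state.

Let $\gamma_0\propto e^{-\Omega r^2/2}$ and $\gamma_*\propto e^{-\Omega[(x-x_*)^2+2y^2]/2}$ be normalized Gaussians, cut off smoothly within fixed disjoint discs. The zeros of $b$ and $a$ give three normalized modes:

| Mode | Position | Linearized operator | Non-zero components |
|---|---|---|---|
| $J$ | origin | $D_b^\dagger$ | $u_1=-v=\gamma_0/\sqrt2$ |
| $J'$ | origin | $D_a$ | $\alpha=\beta=\gamma_0/\sqrt2$ |
| $J_*$ | $\mathbf r_*$ | $D_a^\dagger$ | $\alpha=\beta=\gamma_*/\sqrt2$ |

The three-state lattice has only $J$. All three modes tend weakly to zero as $\Omega\to\infty$.

**Lemma 2.** *Let $\Omega_\nu\to\infty$ and $\mathbf k_\nu\to\mathbf k$, and let $\psi_\nu$ be normalized periodic functions. If $\|D^\dagger_{\mathbf k_\nu}\psi_\nu\|$ is bounded, then along a subsequence*

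$$
\psi_\nu=u_\infty+cJ+c_*J_*+o(1).\tag{16}
$$

*If instead $\|D_{\mathbf k_\nu}\psi_\nu\|$ is bounded, then along a subsequence*

$$
\psi_\nu=u_\infty+c'J'+o(1).\tag{17}
$$

*Here $u_\infty$ is a dark state in the components $(u_1,u_2)$, the coefficients are constants, and the remainders tend to zero in $L^2$. For three states, $J'$ and $J_*$ are omitted.*

*Proof.* The matrix $K$ and the terms containing $\mathbf k$ are bounded. We may therefore drop them and treat $D_a$ and $D_b$ separately. We write the proof for $D_b$ and its adjoint. For $D_a$ it is the same with $P=0$ and $Q=1$.

*Dark part.* Applying $P$ to the upper row of (1) removes the term $\Omega bv$. Thus $P\partial_\pm u$ is bounded in $L^2$, with the sign belonging to the operator considered. Then $\partial_\pm(Pu)=P\partial_\pm u+(\partial_\pm P)u$ is bounded too. Hence $Pu$ is bounded in $H^1$, and a subsequence converges in $L^2$ to a dark state $u_\infty$.

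*Bright part.* Put $\Phi=(Qu,v)$. The last term of (3) is $O(\Omega)$, and $Q$ is Lipschitz, so

$$
\|\nabla\Phi\|^2+\Omega^2\big\||b|\,\Phi\big\|^2\le C\Omega .\tag{18}
$$

The zeros of $b$ are non-degenerate. The weight of $\Phi$ at distances greater than $R/\sqrt\Omega$ from them is therefore at most $C/R^2$.

Near each zero, rescale lengths by $\sqrt\Omega$, preserving the $L^2$ norm. By (18), the rescaled functions have bounded gradients and bounded second moments. A subsequence converges in $L^2$, with no weight lost at infinity.

*The limiting profile.* The rescaled dark part tends to zero on bounded sets, because $Pu$ converges in $L^2$ and so cannot concentrate at a point. The limit of the rescaled $\Phi$ has no $u_2$ component, because $Q(0)=\mathrm{diag}(1,0)$.

Rescaling multiplies the bounded vector $D_b\psi_\nu$, or $D_b^\dagger\psi_\nu$, by $\Omega^{-1/2}$. In the limit it also replaces $b$ by its linear part. The limiting profile is thus a zero mode of the linearized operator, with finite kinetic energy and finite second moment. These zero modes were classified above, which gives (16) and (17). ∎

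### 5.3 Energy gap

Consider a sequence of the form (16). We bound $D^\dagger_{\mathbf k_\nu}\psi_\nu$ from below by pairing it with two kinds of test function.

First let $\chi$ be a smooth dark state that vanishes near the origin. Since $b^\dagger\chi=0$, the function $D_{\mathbf k}\chi$ does not depend on $\Omega$. The localized modes tend weakly to zero, and $K\chi$ has no $u$ components. Therefore

$$
\langle\chi,D^\dagger_{\mathbf k_\nu}\psi_\nu\rangle
=\langle D_{\mathbf k_\nu}\chi,\psi_\nu\rangle
\to-\langle\chi,P(\partial_-+ik_-)u_\infty\rangle .\tag{19}
$$

Next, for five states, pair with $J'$. The vector $D_{\mathbf k_\nu}J'$ has bounded norm, because $a$ differs from its linear part by $O(r^2)$ and $\|\Omega r^2\gamma_0\|=O(1)$. Its components $(\alpha,\beta)$ are orthogonal to $u_\infty$ and $J$, and their support is disjoint from that of $J_*$. Its only other component is $u_1=\sqrt2\,\gamma_0$, by (14). This tends weakly to zero and has overlap one with $J$. Hence

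$$
\langle J',D^\dagger_{\mathbf k_\nu}\psi_\nu\rangle\to c .\tag{20}
$$

The functions $\chi$ are orthogonal to $J'$, and they are dense in the $L^2$ range of $P$. Bessel's inequality and (5) now give

$$
\liminf_\nu\|D^\dagger_{\mathbf k_\nu}\psi_\nu\|^2\ge\Delta_b\|u_\infty\|^2+|c|^2 .\tag{21}
$$

Take any sequence along which $E_1(\mathbf k_\nu)$ is bounded. In the span of the two lowest eigenstates of the partner, choose a normalized $\psi_\nu$ orthogonal to $J_*$. Its energy is at most $E_1(\mathbf k_\nu)$. In (16) we then have $c_*=0$ and $\|u_\infty\|^2+|c|^2=1$. Equation (21) implies

$$
\liminf_{\Omega\to\infty}\ \min_{\mathbf k}E_1(\mathbf k)\ge\min\{\Delta_b,1\}.\tag{22}
$$

Together with (8) and (15), this proves part (a).

For three states, choose $\psi_\nu$ orthogonal to $J$ instead. Then $c=0$ and $\|u_\infty\|=1$, so (19) and (5) give the lower limit $\Delta_b$. This proves part (b).

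### 5.4 Chern number and band geometry

We now return to the physical Hamiltonian. Let $\psi_\nu$ be normalized ground states of $H_{\mathbf k_\nu}$. Section 5.1 shows that $\|D_{\mathbf k_\nu}\psi_\nu\|\to0$, so (17) applies.

Pairing $D_{\mathbf k_\nu}\psi_\nu$ with the dark test functions $\chi$ gives $P(\partial_++ik_+)u_\infty=0$, in the same way as (19).

For five states we also pair with $J$. The vector $D_b^\dagger J$ is bounded, concentrates at the origin, and is orthogonal to $J'$. The same holds for the term containing $\mathbf k$. Equation (14) gives $K^\dagger J=J'$. The pairing therefore tends to $c'$, and so $c'=0$.

Every limit of the ground states is thus a normalized AC state. The AC projector is continuous in $\mathbf k$ and the Brillouin zone is compact, so the band projector $\Pi_{\mathbf k}$ converges to it uniformly. Once the two projectors differ by less than one in norm, projection gives an isomorphism of their Bloch bundles. The Chern number then has modulus one, by Lemma 1.

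For the geometry, put $\delta=\partial_{k_x}+i\partial_{k_y}$, and let $\psi$ be the normalized ground state. The quantity $\|(1-\Pi_{\mathbf k})\delta\psi\|^2$ equals $\mathrm{tr}\,g\pm\mathcal F$, with the sign fixed by convention. It therefore bounds the non-negative quantity $\mathrm{tr}\,g-|\mathcal F|$ from above.

Let $\Pi_{\rm up}$ and $\Pi_{\rm low}$ project onto the two groups of internal states. Then

$$
\delta H_{\mathbf k}=2iD_{\mathbf k}^\dagger\Pi_{\rm low}-2i\,\Pi_{\rm up}D_{\mathbf k},\qquad
(1-\Pi_{\mathbf k})\delta\psi=-(H_{\mathbf k}-E_0)^{-1}(1-\Pi_{\mathbf k})(\delta H_{\mathbf k})\psi .
$$

The operator $(H_{\mathbf k}-E_0)^{-1}(1-\Pi_{\mathbf k})D^\dagger_{\mathbf k}$ has norm $\sqrt{E_1}/(E_1-E_0)$, and $\|D_{\mathbf k}\psi\|=\sqrt{E_0}$. We obtain

$$
\sqrt{\mathrm{tr}\,g-|\mathcal F|}\le\frac{2\big(\sqrt{E_1}\,\|\Pi_{\rm low}\psi\|+\sqrt{E_0}\big)}{E_1-E_0}.\tag{23}
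$$

AC states have no lower components, so $\|\Pi_{\rm low}\psi\|\to0$ uniformly. The right-hand side of (23) therefore tends to zero uniformly. This proves part (c) and completes the proof of the theorem. ∎

## 6. Concluding remarks

We have shown that a static flux lattice with finitely many harmonics can have an exponentially large ratio of gap to bandwidth. The five-state lattice has the same limiting band as the dark lattice of Ref. [8], but replaces a width of at least order $V_0^{-1/2}$ by one of order at most $e^{-c\sqrt{V_0}}$. Three states suffice to reach any chosen power of $1/V_0$. The bounds apply to the full multi-component Hamiltonian, including the points where the bright and dark energies coincide.

The improvement concerns flatness, and it has costs. The lattices need more states and higher harmonics than two-state dark lattices. At a given laser wavelength the cell is therefore larger, and we do not claim a larger gap in units of the photon recoil energy. The amplitudes must also follow (2) accurately, since an error $\delta V$ in the potential can add up to $2\|\delta V\|$ to the width. Finally, we have not evaluated the depth at which the asymptotic regime begins, nor the photon scattering rate for a particular atom.
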